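\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
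\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbl}{d_{\mathrm{BL}}}

\begin{document}

\begin{center}
\Large\textbf{Large Deviations of Fleming--Viot Systems \\ and the Control of Conditional Processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a large deviation principle for the trajectories of the Fleming--Viot particle system with hard killing. The domain is an arbitrary bounded, connected, open set, and the drift is of McKean--Vlasov type and merely measurable in space. The rate function is the relative entropy of a path law with respect to the reinsertion dynamics driven by its own time marginals, and the lower bound holds at every law. Since the system may explode, the state space contains a collapsed state. Its cost is positive in every domain and infinite in Lipschitz domains. We deduce that the empirical measure of the trajectories converges to the law of the Fleming--Viot dynamics of McKean--Vlasov type, with exponentially small error probabilities. We also identify the value of Lions' conditional control problem with quadratic cost as a constrained free energy of the uncontrolled particle system.
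\end{abstract}

\section{Introduction}

This article studies the rare fluctuations of the Fleming--Viot particle system and relates them to the control of conditional processes. Let $D \subset \R^d$ be bounded, connected, and open, let $m_0 \in \cP(D)$, and fix $T > 0$. We start $N \geq 2$ particles from independent points with law $m_0$ and let them move according to
\begin{equation} \label{eq:particles}
\dd Y^i_t = b(t, Y^i_t, \mu^N_t)\,\dd t + \dd W^i_t, \qquad \mu^N_t = \frac1N \sum_{i=1}^N \delta_{Y^i_t}.
\end{equation}
A particle that reaches $\partial D$ is reinserted at the position of one of the other $N-1$ particles, chosen uniformly. We write $R^N_t$ for the number of reinsertions in $[0,t]$. If the reinsertion times accumulate by time $t$, then $R^N_t = \infty$ and we say that the system has \textit{exploded}.

The system goes back to Burdzy, Ho\l{}yst, Ingerman \& March \cite{BHIM, BHM}. For large $N$, the measure $\mu^N_t$ approximates the flow $\mu_t$ in the conditional McKean--Vlasov SDE
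\begin{equation} \label{eq:conditional}
\dd X_t = \bigl(b(t, X_t, \mu_t) + a(t, X_t)\bigr)\,\dd t + \dd W_t, \qquad X_0 \sim m_0, \qquad \mu_t = \mathcal{L}(X_t \mid \tau > t),
\end{equation}
with $a = 0$, where $\tau$ is the exit time of $X$ from $D$. In the control problem of Lions \cite{Lions}, see also Achdou, Lauri\`ere \& Lions \cite{ALL}, the feedback function $a$ is chosen to maximise a reward such as
\begin{equation} \label{eq:reward}
J(a) = \int_0^T \Bigl(f(t, \mu_t) - \tfrac12 \ev\bigl[|a(t,X_t)|^2 \bigm| \tau > t\bigr]\Bigr)\,\dd t + g(\mu_T) + c \log \pr(\tau > T).
\end{equation}

Jettkant \cite{Jettkant} linked these two models through the \textit{Fleming--Viot dynamics of McKean--Vlasov type}. For a flow $\mu = (\mu_t)_{t \leq T}$ in $\cP(D)$, let $P^\mu$ be the law of a single particle that starts from $m_0$, has drift $b(t, \cdot, \mu_t)$, and is reinserted at an independent point with law $\mu_t$ if it reaches $\partial D$ at time $t$. Writing $\mu^Q$ for the flow of time marginals of a path law $Q$, Jettkant's dynamics are the fixed point $Q = P^{\mu^Q}$. The convergence of the particles' trajectories to this fixed point, and the study of the control problem with reinsertion costs, were left open in \cite{Jettkant}.

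Our main result, Theorem \ref{thm:ldp}, determines the exponential probability of every macroscopic behaviour of the particle system. The empirical measure $L^N = \frac1N\sum_i \delta_{Y^i}$ of the trajectories satisfies a large deviation principle with speed $N$ and rate function
\begin{equation} \label{eq:rate}
I(Q) = H\bigl(Q \bigm| P^{\mu^Q}\bigr),
\end{equation}
where $H$ denotes relative entropy. We assume neither regularity of $\partial D$ nor the absence of explosions.

\subsection{Large Deviations under Hard Killing}

The typical behaviour of \eqref{eq:particles} is well understood. Laws of large numbers for the time marginals were proved in \cite{BHM, GK04, Villemonais} and, with a McKean--Vlasov drift, by Tough \& Nolen \cite{TN}. Grigorescu \& Kang \cite{GK06} found the limit of a tagged Brownian particle in a regular domain. C\'erou, Delyon, Guyader \& Rousset \cite{CDGR} proved a central limit theorem, and Cardaliaguet, Cirant, Jackson \& Souganidis \cite{CCJS} recently obtained sharp convergence rates that are uniform in time. In rough domains, on the other hand, the system can degenerate. For every $N \geq 3$, Lin \& Lu \cite{LL} construct a bounded connected open subset of $\R^3$ in which it explodes.

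To the best of our knowledge, no large deviation principle was known for this system, even on an interval. The closest result is due to Grigorescu \cite{Grigorescu}, who considers soft killing at a bounded rate. There the upper bound holds in all dimensions, and the lower bound is proved for $d = 1$ and a rate bounded away from zero. Particle systems with resampling in discrete time are treated by Del Moral \& Guionnet \cite{DMG}, and an idealised splitting algorithm by Br\'ehier \cite{Brehier}. Rate functions of the form \eqref{eq:rate} are familiar for particles that interact through their coefficients, see Dawson \& G\"artner \cite{DG} and Fischer \cite{Fischer}.

We follow the classical scheme of superexponential estimates, exponential martingales, and tilting \cite{KOV}. Two steps require new arguments.

First, the rate of reinsertion is unbounded, and a particle that is reinserted near the boundary may die again at once. We must exclude macroscopic bursts of such deaths without using the geometry of $D$. The observation behind Lemma \ref{lem:apriori} is that a particle with a bounded number of deaths leaves one of finitely many widely separated time scales unused. Its next death then ends a comparatively long life within a very short prescribed interval, which is unlikely in any domain.

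Second, particles can only be reinserted where other particles already are. Removing a few trajectories from $Q$ also removes the parents of other trajectories, and this could make $I$ jump to infinity. Heuristically, one particle can become the ancestor of $\epsilon N$ particles at a cost of only $\epsilon N\log(1/\epsilon)$, so laws of finite rate may contain populations that grow out of zero mass. This is an infinite-dimensional form of the problem of vanishing jump rates \cite{SW, AAPR}. In Proposition \ref{prop:conditioning} we show that discarding a set of small probability increases $I$ only slightly. The proof rests on an entropy inequality which expresses that the remaining particles quickly supply their own parents.

\subsection{Conditional Control as a Free Energy}

The function $I$ is the cost of two controls acting on Jettkant's dynamics: a change of the drift and a change of the reinsertion law. We show in Section \ref{sec:control} that both can be taken in closed-loop form, in the spirit of the equivalence results of \cite{Jettkant} and Carmona \& Lacker \cite{CL}. If the reinsertion law is left unchanged, what remains is exactly the conditional energy in \eqref{eq:reward}. The value of Lions' problem is therefore the free energy of the \textit{uncontrolled} system \eqref{eq:particles}, restricted to outcomes in which the initial positions and the reinsertions are statistically unbiased (Theorem \ref{thm:lions}). In particular, the conditioning in \eqref{eq:reward} can be derived from a microscopic model.

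\section{The Large Deviation Principle} \label{sec:ldp}

In this section, we state and prove the main result. The following assumption is in force throughout the article. Here $\dbl$ is the bounded Lipschitz distance.

\begin{assumption} \label{ass:main}
The set $D \subset \R^d$ is bounded, connected, and open. The function $b \colon [0,T] \times D \times \cP(D) \to \R^d$ is bounded and Borel, and $|b(t,x,m) - b(t,x,m')| \leq C\,\dbl(m,m')$ for a constant $C$.
\end{assumption}

A constant invertible diffusion matrix, as in \cite{Jettkant}, reduces to the identity by a linear change of variables. For $b \neq 0$, the system \eqref{eq:particles} is obtained from the driftless one by Girsanov's theorem, with the drift set to zero after an explosion. We write $\bP_x$ and $\bP_m$ for the law of a Brownian motion started from a point $x$ or a measure $m$, and $\zeta$ for its exit time from $D$. The facts we need about $\zeta$ are collected in Appendix \ref{app:exit}.

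Let $\Omega$ be the set of c\`adl\`ag paths $[0,T] \to \R^d$ that take values in $D$ and have finitely many jumps, each starting from $\partial D$. On $\Omega$, let $Y$ be the canonical process, $K$ the number of jumps, $\tau_1 < \dots < \tau_K$ the jump times, and $\xi_k = Y_{\tau_k}$. Let $W$ be $Y - Y_0$ minus the sum of its jumps. We regard $P^\mu$ as a probability measure on $\Omega$ enlarged by one point, which carries the exploding paths.

Let $\cB$ be the space of Borel functions $\phi$ on $\Omega$ for which $\phi/(1+K)$ is bounded. We equip $\cP_1 = \{Q \in \cP(\Omega) : Q(K) < \infty\}$ with the topology and the $\sigma$-algebra generated by the maps $Q \mapsto Q(\phi) = \int \phi\,\dd Q$, $\phi \in \cB$. This topology is finer than weak convergence on the Skorokhod space. For $Q \in \cP_1$ we set
\[
\mu^Q_t = Q(Y_t \in \cdot), \qquad \Gamma^Q = \int \sum_{k=1}^K \delta_{(\tau_k, \xi_k)}\,\dd Q, \qquad F^Q_t = \Gamma^Q([0,t] \times D),
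\]
and define $I(Q)$ by \eqref{eq:rate}. Finally, let $\cX = \cP_1 \cup \{\dagger\}$, where the sets $\{\dagger\} \cup \{Q : Q(K) > M\}$ form a neighbourhood base of the \textit{collapsed state} $\dagger$. We put $L^N = \dagger$ if $R^N_T = \infty$, and
\[
I(\dagger) = \lim_{M \to \infty} \inf\{I(Q) : Q \in \cP_1,\ Q(K) \geq M\}.
\]

\begin{theorem} \label{thm:ldp}
Let Assumption \ref{ass:main} hold. Then $I \colon \cX \to [0,\infty]$ has compact level sets and, for every measurable $A \subset \cX$,
\[
-\inf_{A^\circ} I \leq \liminf_{N\to\infty} \frac1N \log \pr(L^N \in A) \leq \limsup_{N\to\infty} \frac1N \log \pr(L^N \in A) \leq -\inf_{\bar A} I.
\]
\end{theorem}

Theorem \ref{thm:collapse} below shows that $I(\dagger) > 0$, and that $I(\dagger) = \infty$ if $D$ is a Lipschitz domain.

We call a sequence of events \textit{$C$-negligible} if their probabilities are at most $e^{-CN}$ for all large $N$. Let $\bar\cP$ be the set of positive linear functionals $\ell$ on $\cB$ with $\ell(1) = 1$, under pointwise convergence. It contains $\cP_1$ as a subspace, and the sets $\{\ell : \ell(K) \leq M\}$ are compact by Tychonoff's theorem. We set $I = \infty$ on $\bar\cP \setminus \cP_1$. Neighbourhoods are always taken to be determined by finitely many test functions. Most of the work goes into the local statement
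\begin{equation} \label{eq:local}
\inf_{U \ni \ell}\limsup_{N\to\infty} \frac1N\log\pr(L^N \in U) = \inf_{U \ni \ell}\liminf_{N\to\infty} \frac1N\log\pr(L^N \in U) = -I(\ell), \qquad \ell \in \bar\cP.
\end{equation}
\textit{Until Subsection \ref{sec:completion}, we assume that $b = 0$.}

\subsection{Superexponential Estimates}

A \textit{life} is the piece of a trajectory between a birth, at time zero or at a reinsertion, and the next exit from $D$, its \textit{death}. We use a new Brownian motion for each life and follow it until its death, even if this occurs after $T$. By Lemma \ref{lem:exit}, almost surely no two deaths coincide. A \textit{history} is a finite sequence $h$ of consecutive lives that begins at time zero and whose last death time $s(h)$ is at most $T$.

Given $M \geq 1$, the \textit{capped system} carries out only the first $\lfloor MN \rfloor$ reinsertions in $[0,T]$. All other deaths are final. It has at most $(M+1)N$ lives, and on $\{R^N_t \leq MN\}$ it agrees with the original system up to time $t$. Let $s_j$ be the time of its $j$th reinsertion, $h_j$ the history of the particle concerned, and $\pi_j$ the empirical measure of the other $N-1$ particles at time $s_j$. Let $\cG_j$ be generated by the initial lives and the first $j$ reinserted lives, each in its entirety. Then $s_j$, $h_j$, and $\pi_j$ are $\cG_{j-1}$-measurable. Given $\cG_{j-1}$, the $j$th reinserted life is a Brownian motion started from $\pi_j$ at time $s_j$.

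We repeatedly use the following bound. If $(A_j)$ is an adapted sequence of events, $p_j$ is the conditional probability of $A_j$ given the preceding $\sigma$-algebra, and $0 < \theta < \epsilon$, then
\begin{equation} \label{eq:chernoff}
\pr\Bigl(\sum_j \ind_{A_j} \geq \epsilon N,\ \sum_j p_j \leq \theta N\Bigr) \leq (e\theta/\epsilon)^{\epsilon N}.
\end{equation}
Indeed, $\prod_{j \leq n} x^{\ind_{A_j}} e^{-(x-1)p_j}$ is a supermartingale for $x = \epsilon/\theta$. In applications, the initial lives are revealed one at a time.

\begin{lemma} \label{lem:apriori}
Fix $M \geq 1$ and $\epsilon, C > 0$. For all sufficiently small $\delta > 0$, each of the following holds in the capped system outside a $C$-negligible event:
\begin{enumerate}[label=\textup{(\roman*)}, noitemsep]
\item for every $t \leq T$, at most $\epsilon N$ different particles die in $[t, t+\delta]$;
\item for every $t \leq T$, the sum of $\bP_{Y^i_t}(\zeta \leq \delta)$ over the living particles is at most $\epsilon N$;
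\item at most $\epsilon N$ lives are shorter than $\delta$;
\item every interval of length $\delta$ contains at most $\epsilon N$ of the times $s_j$;
\item $\sum_j \langle \pi_j, v(h_j, \cdot)\rangle \leq \epsilon N$, where $v$ is any given Borel function with values in $[0,1]$ such that $\int_D v(h,x)\,\dd x \leq \delta$ for all histories $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k = \lceil 2(M+1)/\epsilon \rceil$. At most $\epsilon N/2$ particles die more than $k$ times. Consider scales $1 = \delta_0 > \dots > \delta_{k+1}$ with $\delta_{l+1} \leq \delta_l/2$, and a fixed time $t$. Suppose that a particle with at most $k$ deaths dies in $(t - \delta_{k+1}, t]$. For some $l \in \{0, \dots, k\}$ it does not die in $(t - \delta_l, t - \delta_{l+1}]$. Hence it has a life that ends in $(t - \delta_{l+1}, t]$ and that is either initial or of length at least $\delta_l/2$. By Lemma \ref{lem:exit}(ii), the conditional probability that a life has this property is at most
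\[
C_{\delta_l/2}\,\delta_{l+1} + \sup_s \bP_{m_0}(s - \delta_{l+1} < \zeta \leq s),
\]
which tends to zero with $\delta_{l+1}$ for fixed $\delta_l$. By \eqref{eq:chernoff}, we can choose $\delta_1, \delta_2, \dots$ successively so that, for each $l$, there are at most $\epsilon N/(2k+2)$ such lives outside a $(C+1)$-negligible event. A union bound over $l$, and over $t$ in a finite grid of mesh $\delta_{k+1}/2$, proves (i) for $\delta \leq \delta_{k+1}/3$.

(ii) The sum is right-continuous in $t$. At the first time it exceeds $\epsilon N$, the remainders of the current lives are conditionally independent Brownian motions. By Chebyshev's inequality, more than $\epsilon N/2$ of them end within time $\delta$ with conditional probability at least $1/2$, if $N$ is large. So (ii) follows from (i), applied with $\epsilon/2$ and $C+1$.

(iii) Let $\theta > 0$. For small $\delta$, each initial life is shorter than $\delta$ with probability at most $\theta$. By (ii), outside a $(C+1)$-negligible event, the corresponding conditional probability $\bP_{\pi_j}(\zeta < \delta)$ of each reinserted life is also at most $\theta$. Choose $\theta$ small and apply \eqref{eq:chernoff}.

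(iv) Use (iii) to choose $r$ such that at most $\epsilon N/2$ lives are shorter than $r$. The conditional probability that a life has length at least $r$ and ends in a given interval of length $2\delta$ is at most $2C_r\delta$. Apply \eqref{eq:chernoff} and a union bound over a grid.

(v) Let $A(h) = \{x : v(h,x) > \sqrt\delta\}$, so that $|A(h)| \leq \sqrt\delta$. Given $\theta > 0$, use (i) and (iii) to choose $r$ such that at most $\theta N$ lives are shorter than $2r$ and at most $\theta N$ particles die in any interval $[t, t+2r]$, $t \leq T$. If $s_j$ ends a life of length at least $2r$, then it is the first death of some particle $i$ after a time $t \in r\mathbb{N}_0$ with $r \leq s_j - t \leq 2r$.

Fix $i$ and $t$. Condition on the system up to time $t$ and on the remainder of the current life of particle $i$. This determines its death time $s$ and its history $h$. The remainders of the other lives in progress at $t$ are conditionally independent. If $s \in [t+r, T]$, each of them is alive and in $A(h)$ at time $s$ with probability at most $r^{-d/2}\sqrt\delta$. By \eqref{eq:chernoff} and a union bound over $(i,t)$, for small $\delta$ at most $\theta N$ of them are, outside a $(C+1)$-negligible event. Adding the particles that die in $[t,s]$ gives $\pi_j(A(h_j)) \leq 4\theta$ for all but $\theta N$ indices $j$. The sum in (v) is therefore at most $(\theta + 4M\theta + M\sqrt\delta)N$.
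\end{proof}

The first consequence is that only countably additive limits matter.

\begin{lemma} \label{lem:additive}
Let $\ell \in \bar\cP \setminus \cP_1$ and $C > 0$. Then $\ell$ has a neighbourhood $U$ such that $\{L^N \in U\}$ is $C$-negligible.
\end{lemma}

\begin{proof}
Suppose that $\ell \in \bar\cP$ has no such neighbourhood, and let $M = \ell(K) + 1$. If $\phi \in \cB$ and $L^N(\phi) \leq \epsilon$ holds on $\{R^N_T \leq MN\}$ outside a $C$-negligible event, then $\ell(\phi) \leq \epsilon$. A path with $K > 2T/\delta$ has at least $K/2$ completed lives shorter than $\delta$. So Lemma \ref{lem:apriori}(iii) gives
\begin{equation} \label{eq:ui}
\ell(K\ind_{\{K > n\}}) \to 0 \qquad \text{as } n \to \infty.
\end{equation}

Let $\lambda$ be the uniform distribution on $D$, viewed as a constant flow. Let $P^\lambda_k$ be the subprobability law of the first $k+1$ lives under $P^\lambda$. We claim that for all $k$, $\epsilon$, $C'$ there is $\delta > 0$ with the following property: if $P^\lambda_k(B) \leq \delta$, then outside a $C'$-negligible event at most $\epsilon N$ particles of the capped system have their first $k+1$ lives in $B$.

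For $k = 0$ this is \eqref{eq:chernoff}. For $k \geq 1$, let $v(h,x)$ be the probability that a life started from $x$ at time $s(h)$ extends $h$ to an element of $B$. The set $B' = \{h : \langle \lambda, v(h,\cdot)\rangle > \sqrt\delta\}$ satisfies $P^\lambda_{k-1}(B') \leq \sqrt\delta$. So the induction hypothesis handles the particles whose first $k$ lives lie in $B'$. The conditional probability that the $j$th reinserted life completes an element of $B$ with $h_j \notin B'$ is $\ind_{\{h_j \notin B'\}}\langle \pi_j, v(h_j,\cdot)\rangle$. Lemma \ref{lem:apriori}(v) and \eqref{eq:chernoff} now prove the claim.

Thus $B \mapsto \ell(\ind_B)$ is countably additive on each set $\{K = k\}$, and by \eqref{eq:ui} it is a probability measure $Q$ on $\Omega$. Uniform approximation by simple functions gives $\ell(\phi) = Q(\phi)$ for bounded $\phi$, and \eqref{eq:ui} extends this to $\cB$. Hence $\ell \in \cP_1$.
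\end{proof}

Next, we replace the empirical reinsertion laws by deterministic ones.

\begin{lemma} \label{lem:replacement}
Let $Q \in \cP_1$ and $\mu = \mu^Q$.
\begin{enumerate}[label=\textup{(\roman*)}, noitemsep]
\item If $Q' \to Q$ in $\cP_1$, then $\sup_{t \leq T} \dbl(\mu^{Q'}_t, \mu_t) \to 0$.
\item Let $v(h,x)$ be bounded and Borel, and let $\epsilon, C > 0$. Then $Q$ has a neighbourhood $U$ such that the event
$\{L^N \in U,\ \sum_j |\langle \pi_j - \mu_{s_j}, v(h_j,\cdot)\rangle| > \epsilon N\}$ is $C$-negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $t$, the $Q$-expected oscillations of $Y$ on $[t, t+\delta)$ and on $[t-\delta, t)$ vanish as $\delta \to 0$. By compactness there is a partition $0 = t_0 < \dots < t_n = T$ such that the oscillation $o_l$ of $Y$ on $[t_l, t_{l+1})$ satisfies $Q(o_l) < \epsilon$ for all $l$. For $t \in [t_l, t_{l+1})$,
\[
\dbl(\mu^{Q'}_t, \mu_t) \leq Q'(o_l) + Q(o_l) + \dbl(\mu^{Q'}_{t_l}, \mu_{t_l}).
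\]
The claim follows since $o_l \in \cB$ and the marginals at $t_0, \dots, t_n$ converge.

(ii) We may assume $0 \leq v \leq 1$. Let $M = Q(K) + 1$ and take $\delta \leq \epsilon$ from Lemma \ref{lem:apriori}(v). Fix Lipschitz functions $(\varphi_l)$ that are dense in $C(\bar D; [0,1])$. Let $l(h)$ be the first index with
\[
\int_D |v(h,x) - \varphi_{l(h)}(x)|\,\bigl(\dd x + \mu_{s(h)}(\dd x)\bigr) \leq \delta.
\]
Choose $n$ such that the $Q$-expected number of jumps whose history has $l(h) > n$ is less than $\epsilon$. On a suitable neighbourhood of $Q$, we have $R^N_T \leq MN$ and fewer than $\epsilon N$ indices $j$ with $l(h_j) > n$. By (i), we may also arrange that $|\langle \pi_j - \mu_{s_j}, \varphi_l\rangle| \leq \epsilon$ for all $j$ and $l \leq n$ when $N$ is large. Lemma \ref{lem:apriori}(v), applied to $|v - \varphi_{l(h)}|$, then bounds the sum by $(2 + 2M)\epsilon N$ outside a $C$-negligible event. This suffices, as $\epsilon$ is arbitrary.
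\end{proof}

\subsection{Exponential Martingales}

Fix a flow $\mu$ and a bounded function $q \geq 0$ on the enlarged path space. For a finite sequence $e$ of consecutive lives beginning at time zero, let $q(e)$ be the expectation of $q$ when $e$ is continued by the dynamics of $P^\mu$. For a history $h$, let $q(h,x)$ be the same expectation when the next life starts from $x$, so that $q(h) = \langle \mu_{s(h)}, q(h,\cdot)\rangle$. Let $e^i_j$ consist of the lives of particle $i$ revealed by $\cG_j$, and put
\[
Z_j = \prod_{i=1}^N q(e^i_j) \prod_{l=1}^j \frac{\langle \mu_{s_l}, q(h_l,\cdot)\rangle}{\langle \pi_l, q(h_l,\cdot)\rangle}.
\]
We keep this sequence constant after the last reinsertion or once it vanishes. The ratio $Z_j/Z_{j-1}$ is the value of $q$ at the extension of $h_j$ by the new life, divided by its conditional expectation $\langle \pi_j, q(h_j,\cdot)\rangle$. So, provided these denominators are positive, $(Z_j)$ is a $(\cG_j)$-martingale with mean $P^\mu(q)^N$. On $\{R^N_T \leq MN\}$, its final value is
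\begin{equation} \label{eq:martingale}
Z = \prod_{i=1}^N q(Y^i) \prod_j \frac{\langle \mu_{s_j}, q(h_j,\cdot)\rangle}{\langle \pi_j, q(h_j,\cdot)\rangle}.
\end{equation}

\begin{proposition} \label{prop:upper}
For every $Q \in \cP_1$, we have $\inf_{U \ni Q}\limsup_N \frac1N\log\pr(L^N \in U) \leq -I(Q)$.
\end{proposition}

\begin{proof}
Take $\mu = \mu^Q$, $M = Q(K)+1$, and $q = e^\phi$ with $\phi$ bounded and Borel. By Lemma \ref{lem:replacement}(ii), there is a neighbourhood $U$ of $Q$ such that $\log Z \geq N(Q(\phi) - \epsilon)$ on $\{L^N \in U\}$ outside a $C$-negligible event. For large $N$, Markov's inequality gives
\[
\pr(L^N \in U) \leq e^{-CN} + \exp\bigl(-N(Q(\phi) - \log P^\mu(e^\phi) - \epsilon)\bigr).
\]
The supremum of $Q(\phi) - \log P^\mu(e^\phi)$ over $\phi$ is $H(Q|P^\mu)$.
\end{proof}

Let $D_n = \{x \in D : d(x, \partial D) \geq 1/n\}$ and
\[
\cS_n = \bigl\{K \leq n \text{ and } (\tau_k, \xi_k) \in [1/n, T] \times D_n \text{ for all } k \leq K\bigr\}.
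\]
We only consider $n$ so large that $1/n < T$ and $D_n$ has interior points. Call $Q \in \cP_1$ \textit{regular} if $Q = q\,P^{\mu^Q}$ for a function $q$ that vanishes off some $\cS_n$ and lies between two positive constants on $\cS_n$.

\begin{proposition} \label{prop:lower}
If $Q$ is regular, then $\liminf_N \frac1N\log\pr(L^N \in U) \geq -I(Q)$ for every neighbourhood $U$ of $Q$.
\end{proposition}

\begin{proof}
Let $\mu = \mu^Q$ and $M = n+1$. Let $E$ be the set of paths without jumps that stay in $D_n$ during $[1/n,T]$. Since $D$ is connected, $\theta = Q(E)/2$ is positive. Consider a history $h$ that precedes a jump of a path in $\cS_n$. Then $q(h,\cdot)$ vanishes off $D_n$. On $D_n$ it lies between two positive constants independent of $h$, because $\inf_{x \in D_n}\bP_x(\zeta > T) > 0$. For every other history, $q(h) = 0$.

Let $\mathcal{E} \in \cG_0$ be the event that at least $\theta N$ particles have their paths in $E$. On $\mathcal{E}$ we have $\pi_j(D_n) \geq \theta$ whenever $s_j \geq 1/n$, so the relevant denominators in $Z_j$ are bounded below. Under $Z_0\,\pr$, the initial lives are independent and distributed as under $Q$. Hence $\ev[\ind_{\mathcal{E}} Z] = \ev[\ind_{\mathcal{E}} Z_0] \to 1$. Let $\tilde\pr$ be the probability measure with density proportional to $\ind_{\mathcal{E}} Z$. Under $\tilde\pr$, no particle is reinserted more than $n$ times. Thus the cap is not reached, and $L^N$ lies in the compact set
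\[
\mathcal{C} = \{\ell \in \bar\cP : \ell(K) \leq n,\ \ell(\ind_{\cS_n}) = 1,\ \ell(\ind_E) \geq \theta\}.
\]
By \eqref{eq:martingale}, $\dd\tilde\pr/\dd\pr \leq e^{C_0N}$ for a constant $C_0$.

We claim that each $\ell \in \mathcal{C} \setminus \{Q\}$ has a neighbourhood whose $\tilde\pr$-probability tends to zero. For $\ell \notin \cP_1$, this follows from Lemma \ref{lem:additive}. Let $\ell = Q' \in \cP_1$, write $\nu = \mu^{Q'}$, and define
\[
q^\nu = q \prod_{k=1}^K \frac{\langle \mu_{\tau_k}, q(Y|_{[0,\tau_k)},\cdot)\rangle}{\langle \nu_{\tau_k}, q(Y|_{[0,\tau_k)},\cdot)\rangle} \quad \text{on } \cS_n,
\]
and $q^\nu = 0$ elsewhere. Then $\log q^\nu$ is bounded on $\cS_n$, and $Q^\nu = q^\nu P^\nu$ is a probability measure. Indeed, $Q^\nu$ arises from $Q$ by replacing the reinsertion law after a history $h$, which is proportional to $q(h,\cdot)\mu_{s(h)}$, with the law proportional to $q(h,\cdot)\nu_{s(h)}$. By Lemma \ref{lem:replacement}(ii), for every $\epsilon > 0$ and all sufficiently small neighbourhoods $U'$ of $Q'$,
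\begin{equation} \label{eq:density}
\tilde\pr\bigl(L^N \in U',\ |\log Z - NQ'(\log q^\nu)| > \epsilon N\bigr) \to 0.
\end{equation}
Since $I(Q') - Q'(\log q^\nu) = H(Q'|Q^\nu)$, the claim follows from \eqref{eq:density} and Proposition \ref{prop:upper} unless $Q' = Q^\nu$.

If $Q' = Q^\nu$, couple $Q^\nu$ and $Q$ so that the paths agree until a reinsertion differs. Using maximal couplings at the reinsertions, we obtain
\[
\|\nu_t - \mu_t\|_{\mathrm{TV}} \leq C\int_0^t \|\nu_s - \mu_s\|_{\mathrm{TV}}\,\dd F^Q_s.
\]
The function $F^Q$ is continuous, because jump times have no atoms under $P^\mu$. Gronwall's lemma gives $\nu = \mu$, so $Q' = Q$. This proves the claim.

By compactness of $\mathcal{C}$, we have $\tilde\pr(L^N \in U) \to 1$ for every neighbourhood $U$ of $Q$. Now \eqref{eq:density} with $Q' = Q$ gives $\pr(L^N \in U) \geq \frac12 e^{-N(I(Q) + \epsilon)}$ for large $N$.
\end{proof}

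\subsection{Approximation by Regular Laws}

We use the following standard form of Girsanov's theorem (see \cite{Leonard}). If $W$ is a Brownian motion in some filtration under $P$ and $H(Q|P) < \infty$, then under $Q$ it is a Brownian motion with a drift $\alpha$ that satisfies
\begin{equation} \label{eq:girsanov}
\ev^Q\int_0^T |\alpha_t|^2\,\dd t \leq 2H(Q|P).
\end{equation}
This applies to $P^\mu$ once $W$ is continued independently after an explosion. The next result is the main step in the lower bound.

\begin{proposition} \label{prop:conditioning}
Let $Q \in \cP_1$ with $I(Q) < \infty$, and let $G_n \subset \Omega$ be increasing Borel sets with $Q(G_n) \to 1$. Then $\limsup_n I(Q(\,\cdot \mid G_n)) \leq I(Q)$.
\end{proposition}

\begin{proof}
\textit{Step 1: reduction.} Let $\mu = \mu^Q$. Since $Q \ll P^\mu$, Lemma \ref{lem:exit} shows that $\mu_t$ has a Lebesgue density $\rho_t$ for $t > 0$ and that $\Gamma^Q \ll \rho\,\dd x\,\dd t$. For a Borel set $G$, let $y_G(t,x) = Q(G \mid Y_t = x)$. The marginals $\mu'_t$ of $Q(\,\cdot \mid G)$ dominate $y_G(t,\cdot)\mu_t$, so $P^{\mu'} \geq \prod_k y_G(\tau_k,\xi_k)\,P^\mu$ on $\Omega$. Therefore
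\[
I(Q(\,\cdot \mid G)) \leq \frac{1}{Q(G)}\int_G \Bigl(\log\frac{\dd Q}{\dd P^\mu} - \log Q(G) + \sum_{k=1}^K \log\frac{1}{y_G(\tau_k,\xi_k)}\Bigr)\dd Q.
\]
We have $y_{G_n} \uparrow 1$ almost everywhere for $\rho\,\dd x\,\dd t$, and so $\int (1 - y_{G_n})\,\dd\Gamma^Q \to 0$. With $\chi(y) = \log(1/y) - 1 + y \geq 0$, it is thus enough to prove
\begin{equation} \label{eq:goal}
\int_{G_n} \sum_{k=1}^K \chi\bigl(y_{G_n}(\tau_k,\xi_k)\bigr)\,\dd Q \to 0.
\end{equation}

\textit{Step 2: two populations.} Let $\alpha$ be the drift of $W$ under $Q$. Fix $G$ with $0 < Q(G) < 1$ and $\delta \in (0,1)$, and define the finite measures
\[
Q^1 = (\ind_G + \delta\ind_{G^c})\,Q, \qquad Q^2 = \ind_{G^c}\,Q.
\]
If $Q^i$ has mass $m_i$, its normalisation has entropy at most $\log(1/m_i)$ relative to $Q$. By \eqref{eq:girsanov}, the drift $\alpha^i$ of $W$ under $Q^i$ satisfies $\iint |\alpha^i - \alpha|^2\,\dd t\,\dd Q^i \leq 2m_i\log(1/m_i)$. Let $\rho^i_t$ be the density of $Q^i(Y_t \in \cdot)$, let $a^i(t,x)$ be the conditional expectation of $\alpha^i_t$ given $Y_t = x$, and let $\gamma^i$ be the density of $\Gamma^{Q^i}$. Put
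\[
\epsilon_G = \int_{G^c}\Bigl(1 + K + \int_0^T|\alpha_t|^2\,\dd t\Bigr)\dd Q + Q(G^c)\log\frac{1}{Q(G^c)}.
\]
Below, $C$ denotes constants that depend only on $Q$.

To avoid boundary terms, we introduce a weight. For $\kappa > 0$, let $\psi(x) = \mathbf{E}_x e^{-\kappa\zeta}$ and $w = (1-\psi)^2$. By Lemma \ref{lem:exit}(iii), $\frac12\Delta\psi = \kappa\psi$, and $w(Y_t) \to 0$ almost surely as $t$ increases to a jump time. For any $z \in \R^d$,
\[
\bigl(\tfrac12\Delta + z\cdot\nabla\bigr)(\psi + \psi^2) \geq \kappa\psi + \tfrac12|\nabla\psi|^2 - \tfrac92|z|^2.
\]
Apply It\^o's formula to the bounded function $\psi + \psi^2$ on each life, stopping on leaving compact subsets of $D$, and sum over the lives. Since $|\Delta w| \leq 4\kappa\psi + 2|\nabla\psi|^2$ and $|\nabla w|^2/w = 4|\nabla\psi|^2$, we obtain
\begin{equation} \label{eq:weight}
\iint \Bigl(|\Delta w| + \frac{|\nabla w|^2}{w}\Bigr)\rho^i\,\dd x\,\dd t \leq C\int\Bigl(1 + K + \int_0^T|\alpha^i_t|^2\,\dd t\Bigr)\dd Q^i,
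\end{equation}
uniformly in $\kappa$. For $i = 2$, the right-hand side is at most $C\epsilon_G$.

By \eqref{eq:weight}, we may take expectations in It\^o's formula for $(w\varphi)(Y_t)$ with $\varphi \in C_b^2(\R^d)$. It follows that $u^i = w\rho^i$, extended by zero, solves
\begin{equation} \label{eq:pde}
\partial_t u^i = \tfrac12\Delta u^i - \operatorname{div} j^i + e^i + w\gamma^i
\end{equation}
weakly on all of $\R^d$, where $j^i = \rho^i(\nabla w + wa^i)$ and $e^i = \rho^i(\frac12\Delta w + a^i\cdot\nabla w)$. The functions $|j^i|^2/u^i$, $e^i$, and $w\gamma^i$ are integrable in $(t,x)$ and vanish almost everywhere on $\{\rho = 0\}$.

\textit{Step 3: an entropy inequality.} Let $S(u,z) = u\log(1 + z/u)$, so that $0 \leq S(u,z) \leq z$. With $y = u/(u+z)$, we have $\partial_u S = \chi(y)$ and $\partial_z S = y$. Let a subscript $\sigma$ denote convolution in $x$ with the Gaussian kernel of variance $\sigma$, and put
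\[
y_\sigma = \frac{u^1_\sigma}{u^1_\sigma + u^2_\sigma} \geq \frac{\delta}{1+\delta}, \qquad p = \nabla\log\frac{u^1_\sigma}{u^2_\sigma}, \qquad v = \frac{j^1_\sigma}{u^1_\sigma} - \frac{j^2_\sigma}{u^2_\sigma}.
\]
The functions $u^i_\sigma$ are positive, smooth in $x$, and absolutely continuous in $t$. They have Gaussian decay, and their logarithmic gradients grow at most linearly. Using \eqref{eq:pde}, the identity $\nabla y_\sigma = y_\sigma(1-y_\sigma)p$, and integration by parts, we find
\begin{align*}
\frac{\dd}{\dd t}\int S(u^1_\sigma, u^2_\sigma)\,\dd x &= \int u^1_\sigma(1-y_\sigma)^2\bigl(\tfrac12|p|^2 - p\cdot v\bigr)\,\dd x \\
&\quad + \int \chi(y_\sigma)(e^1 + w\gamma^1)_\sigma\,\dd x + \int y_\sigma(e^2 + w\gamma^2)_\sigma\,\dd x.
\end{align*}
We bound $\frac12|p|^2 - p\cdot v$ below by $-\frac12|v|^2$, drop the nonnegative term containing $\gamma^2$, and integrate over $[0,T]$. The left-hand side contributes at most $Q(G^c)$.

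Now let $\sigma \to 0$. Then $y_\sigma \to y = \rho^1/(\rho^1 + \rho^2)$ almost everywhere on $\{\rho > 0\}$, and $\chi(y_\sigma)$ is bounded, so the source terms converge. By the Cauchy--Schwarz inequality,
\[
u^1_\sigma(1-y_\sigma)^2|v|^2 \leq 2(1-y_\sigma)^2\bigl(|j^1|^2/u^1\bigr)_\sigma + 2\bigl(|j^2|^2/u^2\bigr)_\sigma.
\]
The right-hand side converges in $L^1$, and it tends to zero almost everywhere on $\{u^2 = 0\}$. On $\{u^2 > 0\}$ we have $v \to a^1 - a^2$, because the common drift $\nabla w/w$ cancels. Generalised dominated convergence gives
\begin{equation} \label{eq:entropy}
\iint w\gamma^1\chi(y) \leq Q(G^c) + \frac12\iint \rho^1(1-y)^2|a^1 - a^2|^2 + \iint \bigl|\chi(y)e^1 + ye^2\bigr|.
\end{equation}

\textit{Step 4: conclusion.} We have $\rho^1(1-y)^2 \leq \min\{\rho^1(1-y), \rho^2\}$ and $y \geq y_G$. By Jensen's inequality and the bound on $\alpha^i - \alpha$, the second term on the right of \eqref{eq:entropy} is at most
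\[
2\,\ev^Q\int_0^T\bigl(1 - y_G(t,Y_t)\bigr)|\alpha_t|^2\,\dd t + C\epsilon_G.
\]
Next, $\rho^1\chi(y) + \rho^2y = S(\rho^1,\rho^2) \leq \rho^2$ and $\chi(y)^2 \leq \log^2(1 + \rho^2/\rho^1) \leq \rho^2/\rho^1$. Hence
\[
|\chi(y)e^1 + ye^2| \leq \tfrac12\rho^2|\Delta w| + (\rho^2)^{1/2}|\nabla w|\bigl((\rho^1)^{1/2}|a^1| + (\rho^2)^{1/2}|a^2|\bigr).
\]
By \eqref{eq:weight} for $i = 2$, the integral of this expression is at most $C(\epsilon_G + \sqrt{\epsilon_G})$. These bounds do not depend on $\kappa$ or $\delta$. As $\kappa \to \infty$ and $\delta \to 0$, we have $w \uparrow 1$ and $\chi(y) \uparrow \chi(y_G)$. Therefore
\[
\int_G \sum_{k=1}^K \chi\bigl(y_G(\tau_k,\xi_k)\bigr)\,\dd Q \leq C\bigl(\epsilon_G + \sqrt{\epsilon_G}\bigr) + 2\,\ev^Q\int_0^T\bigl(1 - y_G(t,Y_t)\bigr)|\alpha_t|^2\,\dd t.
\]
For $G = G_n$, the right-hand side tends to zero by dominated convergence. This is \eqref{eq:goal}.
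\end{proof}

\begin{corollary} \label{cor:dense}
If $Q \in \cP_1$ and $I(Q) < \infty$, then for every $\epsilon > 0$ each neighbourhood of $Q$ contains a regular law $Q'$ with $I(Q') \leq I(Q) + \epsilon$.
\end{corollary}

\begin{proof}
The marginals of $Q$ at positive times have densities, so $Q \ll P^\lambda$, with $\lambda$ uniform on $D$. Let $G_n = \cS_n \cap \{\dd Q/\dd P^\lambda \leq n\}$. Then $Q_n = Q(\,\cdot \mid G_n) \to Q$ in $\cP_1$, and Proposition \ref{prop:conditioning} applies. So it suffices to approximate $Q_n$ for fixed $n$. Put
\[
Q' = (1-\theta)Q_n + \theta P^\lambda(\,\cdot \mid \cS_n), \qquad \mu' = \mu^{Q'}, \qquad \theta \in (0,1).
\]
The density $\dd Q'/\dd P^\lambda$ lies between two positive constants on $\cS_n$ and vanishes elsewhere. On $[1/n,T] \times D_n$, the density of $\mu'_t$ is at least $\theta/C_n$, owing to the paths without jumps and Lemma \ref{lem:exit}(i). It is also bounded above there, since $P^\lambda(Y_t \in \cdot\,,\ K \leq n)$ has density at most $t^{-d/2} + n/|D|$. Hence $Q'$ is regular. Convexity of the entropy and $\mu' \geq (1-\theta)\mu^{Q_n}$ give
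\[
I(Q') \leq (1-\theta)\Bigl(I(Q_n) + n\log\frac{1}{1-\theta}\Bigr) + C_n'\,\theta\Bigl(1 + \log\frac1\theta\Bigr).
\]
It remains to let $\theta \to 0$.
\end{proof}

\subsection{Proof of the Main Theorem} \label{sec:completion}

We return to a general drift $b$. We use the following consequence of \cite[Theorem 3.4 and Appendix B]{Jettkant}, whose hypotheses are implied by Assumption \ref{ass:main}. For every initial time and every initial law on $D$, the equation $Q = P^{\mu^Q}$ has exactly one solution in $\cP(\Omega)$, and its expected number of jumps is finite.

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
\textit{Step 1: local bounds.} For $b = 0$, the identity \eqref{eq:local} follows from Lemma \ref{lem:additive}, Propositions \ref{prop:upper} and \ref{prop:lower}, and Corollary \ref{cor:dense}. Write $I_0$ for the rate function in this case. For general $b$, let $\Xi$ be the Girsanov density of the particle system with respect to the driftless one. Under either measure, the second moments of $\Xi$ and $1/\Xi$ are at most $e^{C_1N}$. So a $(2C + C_1)$-negligible event for one system is $C$-negligible for the other. In particular, Lemma \ref{lem:apriori}(iv) remains valid.

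The variational formula for the entropy and the Cauchy--Schwarz inequality yield
\begin{equation} \label{eq:compare}
I_0(Q) \leq 2I(Q) + \|b\|_\infty^2T, \qquad Q \in \cP_1.
\end{equation}
Thus \eqref{eq:local} holds whenever $I_0(\ell) = \infty$.

Suppose that $I_0(Q) < \infty$. For a bounded progressive process $\beta$ on $\Omega$, let $\phi_\beta = \int_0^T\beta_t\cdot\dd W_t - \frac12\int_0^T|\beta_t|^2\,\dd t$. With $\beta^*_t = b(t,Y_t,\mu^Q_t)$, we have $I(Q) = I_0(Q) - Q(\phi_{\beta^*})$. Given $\theta \in (0,1)$, choose an elementary process $\beta$, bounded by $\|b\|_\infty$, with $\ev^Q\int_0^T|\beta_t - \beta^*_t|^2\,\dd t < \theta$. Then $|Q(\phi_\beta) - Q(\phi_{\beta^*})| \leq C\sqrt\theta$ by \eqref{eq:girsanov}. Moreover, $\phi_\beta \in \cB$ because $|W_t| \leq (1+K)\operatorname{diam}D$.

By Lemma \ref{lem:replacement}(i), there is a neighbourhood $U$ of $Q$ such that, on $\{L^N \in U\}$,
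\[
|L^N(\phi_\beta) - Q(\phi_\beta)| \leq \theta, \qquad \sum_{i=1}^N\int_0^T\bigl|b(t,Y^i_t,\mu^N_t) - \beta_t(Y^i)\bigr|^2\,\dd t \leq 4\theta N.
\]
On this event, $\log\Xi - NQ(\phi_{\beta^*})$ is the sum of a term bounded by $C\sqrt\theta N$ and a continuous martingale, for the driftless system, with quadratic variation at most $4\theta N$. The martingale exceeds $\epsilon N$ in absolute value with probability at most $2e^{-\epsilon^2N/(8\theta)}$. Letting $\theta \to 0$ and then $\epsilon \to 0$ transfers \eqref{eq:local} to the drift $b$.

\textit{Step 2: bounded numbers of reinsertions.} By \eqref{eq:local}, $I$ is lower semicontinuous on $\bar\cP$. Since $I = \infty$ off $\cP_1$, the sets $\{Q \in \cP_1 : I(Q) \leq C,\ Q(K) \leq M\}$ are compact. By the definition of $I(\dagger)$, the level sets of $I$ in $\cX$ are then compact too. The lower bound at points of $\cP_1$ is contained in \eqref{eq:local}. The lower bound at $\dagger$ follows, because the sets $\{Q(K) > M\}$ are open.

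Let $A \subset \cX$ be closed. The closure of $A \cap \{Q(K) \leq M\}$ in $\bar\cP$ is compact and contains no further points of $\cP_1$. A finite covering and \eqref{eq:local} give, with outer probabilities if necessary,
\begin{equation} \label{eq:restricted}
\limsup_{N\to\infty}\frac1N\log\pr\bigl(L^N \in A,\ R^N_T \leq MN\bigr) \leq -\inf_A I.
\end{equation}

\textit{Step 3: the collapsed state.} A closed set that does not contain $\dagger$ is covered by \eqref{eq:restricted} for large $M$. For the other closed sets, it is enough to show that
\begin{equation} \label{eq:tail}
\limsup_{N\to\infty}\frac1N\log\pr\bigl(R^N_T > (M+2)N\bigr) \leq -\inf\{I(Q) : Q \in \cP_1,\ Q(K) \geq M\}.
\end{equation}
Fix $C$. By Lemma \ref{lem:apriori}(iv), there is a finite grid in $(0,T]$ such that, outside a $C$-negligible event, $R^N_T > (M+2)N$ implies $MN \leq R^N_t \leq (M+1)N$ for some grid point $t$. We apply \eqref{eq:restricted} with the time horizon $t$. Every law $Q$ of finite rate on $[0,t]$ can be extended to $[0,T]$ without changing its rate. To do so, we continue from $Y_t$ with the drift and the reinsertion laws of the Fleming--Viot dynamics of McKean--Vlasov type started from $\mu^Q_t$ at time $t$. The expected number of jumps stays finite and does not decrease. This proves \eqref{eq:tail}.
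\end{proof}

\section{The Cost of Collapse} \label{sec:collapse}

In this section, we estimate $I(\dagger)$. The next lemma says that a law cannot have many jumps in a period during which it spends little entropy.

\begin{lemma} \label{lem:small}
Let $Q \in \cP_1$, $\mu = \mu^Q$, and $0 \leq t < t' \leq T$. Let $\tilde P$ be the law on $[t,t']$ of the dynamics of $P^\mu$, started at time $t$ from any initial law. Let $\tilde z_s$ be the $\tilde P$-probability that there is no explosion and no jump in $(s,t']$. Suppose that $\tilde z_t \geq z > 0$ and that the law of $Y|_{[t,t']}$ under $Q$ has entropy at most $z^2/2$ relative to $\tilde P$. Then, in the dynamics of $P^\mu$, a life started from $\mu_s$ at time $s \in [t,t']$ outlasts $t'$ with probability at least $\tilde z_s/2$. Moreover, $F^Q_{t'} - F^Q_t \leq 6/z$.
\end{lemma}

\begin{proof}
By Pinsker's inequality, the two laws differ by at most $z/2$ on every event. Since $\tilde z_s \geq z$, the survival probability in question is at least $\tilde z_s - z/2 \geq \tilde z_s/2$. Under $\tilde P$, each jump is therefore the last one with conditional probability at least $z/2$. So the number $K'$ of jumps in $(t,t']$ satisfies $\tilde P(e^{zK'/4}) \leq e$. The entropy inequality gives $\frac z4Q(K') \leq 1 + z^2/2$.
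\end{proof}

\begin{theorem} \label{thm:collapse}
Under Assumption \ref{ass:main}, we have $I(\dagger) > 0$. If $D$ is a Lipschitz domain, then $I(\dagger) = \infty$. In that case, the level sets of $I$ are compact in $\cP_1$, and the probability of an explosion in $[0,T]$ decays faster than exponentially in $N$.
\end{theorem}

\begin{proof}
By Girsanov's theorem, $P^\mu(K = 0) \geq z_0 := e^{-\|b\|_\infty^2T}\bP_{m_0}(\zeta > T)^2$ for every flow $\mu$. Lemma \ref{lem:small} on $[0,T]$ shows that $I(\dagger) \geq z_0^2/2$.

Now let $D$ be Lipschitz. By \eqref{eq:compare}, we may assume that $b = 0$. We fix $C$ and bound $F_T = F^Q_T$ uniformly over all $Q \in \cP_1$ with $I(Q) \leq C$. Write $\mu = \mu^Q$, and call a pair $(t,r)$ \textit{good} if $\bP_{\mu_t}(\zeta > r) \geq 1/2$. With the constants of Lemma \ref{lem:lipschitz}, choose an even integer $L$ such that $z = c_0L^{-p}$ satisfies $z \leq 1/2$ and $z(9/8)^{L/2} > 1$.

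Let $H_t$ be the entropy of $Q$ relative to $P^\mu$, with both restricted to $[0,t]$. The function $H$ is continuous: $P^\mu$ has no fixed jump times, and Blumenthal's zero-one law applies at each fixed time. So we can divide $[0,T]$ into intervals of length at most $r_0/2$ on each of which $H$ increases by at most $z^2/2$. The number of these intervals is bounded independently of $Q$. Let $[t_0,t_1]$ be one of them. By induction, it suffices to bound $F_{t_1}$ in terms of a given bound $F_{t_0} \leq M$, where $M \geq 1$.

First, there is $r > 0$, independent of $Q$ and $t$, such that $(t,r)$ is good whenever $F_t \leq M$. Indeed, by Lemma \ref{lem:apriori}(ii), for small $r$ and each $t \in (0,T]$ the event
\[
\bigl\{R^N_t < (M+1)N,\ \bP_{\mu^N_t}(\zeta > r) < 1/2\bigr\}
\]
is $(C+1)$-negligible. It corresponds to an open set of laws on $[0,t]$. By the lower bound of Theorem \ref{thm:ldp}, this set cannot contain the restriction of $Q$. The case $t = 0$ follows by right-continuity. We may assume that $Lr \leq r_0$.

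Next, suppose that $(t,r)$ is good, with $t \in [t_0,t_1)$ and $Lr \leq r_0$. Put $t' = \min\{t + Lr, t_1\}$, and let $\tilde P$ start from $\mu_t$. By Lemma \ref{lem:lipschitz} and the chain rule for the entropy, Lemma \ref{lem:small} applies. Thus $F_{t'} - F_t \leq 6/z$. If $t' < t_1$, divide $(t,t']$ into $L/2$ intervals $(s,s+2r]$. Considering the event that the first jump in such an interval is the last one before $t'$, we get
\[
\tilde z_{s+2r} - \tilde z_s \geq \tfrac12\tilde z_s\,\tilde P\bigl(\text{there is a jump in } (s,s+2r]\bigr).
\]
Since $z(9/8)^{L/2} > 1$, the probability on the right is less than $1/4$ for one of the intervals. For that interval, Pinsker's inequality gives $\bP_{\mu_s}(\zeta > 2r) \geq 3/4 - z/2 \geq 1/2$. So $(s,2r)$ is good for some $s \in [t,t']$, and $2Lr \leq r_0$.

Starting from $t_0$ and repeating this step, we reach $t' = t_1$ after at most $1 + \log_2(r_0/r)$ steps. This bounds $F_{t_1}$. The remaining assertions follow from Theorem \ref{thm:ldp}.
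\end{proof}

We can now answer the question on trajectories from \cite[Remark 3.5]{Jettkant}.

\begin{corollary} \label{cor:chaos}
Let Assumption \ref{ass:main} hold, and let $Q^*$ be the law of the Fleming--Viot dynamics of McKean--Vlasov type. For every $\phi \in \cB$ and $\epsilon > 0$, there is $C > 0$ such that, for all large $N$,
\[
\pr\bigl(R^N_T = \infty \ \text{ or } \ |L^N(\phi) - Q^*(\phi)| \geq \epsilon\bigr) \leq e^{-CN}.
\]
\end{corollary}

\begin{proof}
Since $I(\dagger) > 0$, the only zero of $I$ is $Q^*$. As $I$ has compact level sets, it is bounded away from zero on every closed set that does not contain $Q^*$.
\end{proof}

\begin{remark}
By contraction, Theorem \ref{thm:ldp} also yields large deviation principles for the flow $(\mu^N_t)_{t \leq T}$, with a collapsed state adjoined, and for $R^N_T/N \in [0,\infty]$. The latter is the usual particle estimator of $-\log\pr(\tau > T)$. We do not settle whether $I(\dagger)$ can be finite in domains that are not Lipschitz.
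\end{remark}

\section{Connection with the Control of Conditional Processes} \label{sec:control}

In this section, we interpret $I$ as a control cost. Let $Q \in \cP_1$ with $I(Q) < \infty$, and let $\mu = \mu^Q$. Under $Q$, the particle has drift $b(t,Y_t,\mu_t) + \alpha_t$ for a progressive process $\alpha$. Its $k$th reinsertion point has some conditional law $\eta^k$, given the path on $[0,\tau_k)$. The chain rule for the entropy, together with Girsanov's theorem applied to each life, gives
\begin{equation} \label{eq:open}
I(Q) = H(\mu_0|m_0) + \ev^Q\biggl[\frac12\int_0^T|\alpha_t|^2\,\dd t + \sum_{k=1}^K H(\eta^k|\mu_{\tau_k})\biggr].
\end{equation}
Disintegrate $\Gamma^Q(\dd t,\dd x) = \eta_t(\dd x)\,\dd F^Q_t$. We call $Q$ a \textit{closed-loop law} if $\alpha_t = a(t,Y_t)$ for a Borel function $a$ and $\eta^k = \eta_{\tau_k}$ for all $k$. For such a law, \eqref{eq:open} becomes
\begin{equation} \label{eq:closed}
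I(Q) = H(\mu_0|m_0) + \frac12\int_0^T\langle\mu_t, |a(t,\cdot)|^2\rangle\,\dd t + \int_0^T H(\eta_t|\mu_t)\,\dd F^Q_t.
\end{equation}
The first half of the next proof adapts a known argument for the Markov property of entropy minimisers, see \cite{BL}.

\begin{proposition} \label{prop:closed}
For every $Q \in \cP_1$ with $I(Q) < \infty$, there is a closed-loop law $\hat Q$ with $\mu^{\hat Q} = \mu^Q$, $\Gamma^{\hat Q} = \Gamma^Q$, and $I(\hat Q) \leq I(Q)$.
\end{proposition}

\begin{proof}
The laws with the same $\mu$ and $\Gamma$ as $Q$ form a closed convex set $\mathcal{C}$. On this set, $I = H(\,\cdot\,|P^\mu)$ is strictly convex where finite and has compact level sets. Let $\hat Q$ be its unique minimiser.

Fix $t$, and make the past and the future under $\hat Q$ conditionally independent given $Y_t$. The new law lies in $\mathcal{C}$, and its entropy is not larger because $P^\mu$ is Markov. Hence $\hat Q$ is Markov. The conditional expectation of $\int_t^{t+r}\alpha_s\,\dd s$ given the past up to $t$ is therefore a function of $Y_t$. Lebesgue's differentiation theorem in $L^2(\hat Q)$ gives $\alpha_t = a(t,Y_t)$ for almost every $t$.

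Let $F = F^Q$. Write the expected counting measure of the reinserted lives under $\hat Q$ as $\int\Lambda_s\,\dd F_s$, where $\Lambda_s$ is a probability law on lives born at $s$. Define $\tilde Q$ by drawing the first life as under $\hat Q$ and, after a death at $s \leq T$, an independent life from $\Lambda_s$. Let $\Pi(s,\cdot)$ be the law of the death time under $\Lambda_s$, restricted to $[0,T]$. The measure $\dd F$ solves the renewal equation
\[
\dd F = \hat Q(K \geq 1,\ \tau_1 \in \cdot) + (\dd F)\Pi,
\]
and the expected counting measure of the jump times under $\tilde Q$ is its minimal solution. Their difference is a finite nonnegative $\Pi$-invariant measure. Since $\Pi(s,\cdot)$ is carried by $(s,T]$, integrating $e^{-s}$ shows that the difference vanishes.

Thus $\tilde Q$ does not explode and has the same expected counting measure of lives as $\hat Q$, so $\tilde Q \in \mathcal{C}$. The chain rule and convexity give $I(\tilde Q) \leq I(\hat Q)$. Therefore $\hat Q = \tilde Q$, and $\eta^k = \eta_{\tau_k}$.
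\end{proof}

Let $f \colon [0,T] \times \cP(D) \to \R$ and $g \colon \cP(D) \to \R$ be bounded and continuous, and let $c > 0$. An \textit{admissible control} is a Borel function $a$, together with a weak solution of \eqref{eq:conditional} up to $\tau \wedge T$, such that $\pr(\tau > T) > 0$ and $\int_0^T\langle\mu_t,|a(t,\cdot)|^2\rangle\,\dd t < \infty$. Let $V$ be the supremum of \eqref{eq:reward} over the admissible controls. On $\cX$, define
\[
\Phi(Q) = \int_0^T f(t,\mu^Q_t)\,\dd t + g(\mu^Q_T) - cF^Q_T, \qquad \Phi(\dagger) = -\infty.
\]
Thus $N\Phi(L^N)$ charges the amount $c$ for each reinsertion. Fix Lipschitz functions $\varphi_l \colon [0,T] \times D \to [0,1]$ that determine finite measures. We measure the \textit{bias} of $Q \in \cP_1$ by
\[
B(Q) = \dbl(\mu^Q_0,m_0) + \sum_{l \geq 1}2^{-l}\biggl|\int\varphi_l\,\dd\Gamma^Q - \int_0^T\langle\mu^Q_t,\varphi_l(t,\cdot)\rangle\,\dd F^Q_t\biggr|,
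\]
and set $B(\dagger) = \infty$.

\begin{theorem} \label{thm:lions}
Let Assumption \ref{ass:main} hold. Then
\begin{equation} \label{eq:free}
\lim_{N\to\infty}\frac1N\log\ev\bigl[e^{N\Phi(L^N)}\bigr] = \max\{\Phi(Q) - I(Q) : Q \text{ a closed-loop law}\},
\end{equation}
with $I$ given by \eqref{eq:closed}. The value of Lions' problem is attained and equals
\begin{equation} \label{eq:lions}
V = \lim_{\epsilon \downarrow 0}\limsup_{N\to\infty}\frac1N\log\ev\bigl[e^{N\Phi(L^N)}\ind_{\{B(L^N) < \epsilon\}}\bigr].
\end{equation}
The same identity holds with $\liminf$ in place of $\limsup$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:replacement}(i), the map $\Phi \colon \cX \to [-\infty,\infty)$ is continuous, and $B$ is continuous on $\cP_1$. Also, $\Phi$ is bounded above, and the superlevel sets of $\Phi - I$ are compact subsets of $\cP_1$. So \eqref{eq:free} follows from Theorem \ref{thm:ldp}, Varadhan's lemma \cite[Section 4.3]{DZ}, and Proposition \ref{prop:closed}.

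In the same way, the upper and lower limits in $N$ in \eqref{eq:lions} lie between the suprema of $\Phi - I$ over $\{B < \epsilon\}$ and over $\{B \leq \epsilon\}$. By compactness, both suprema tend to $V' = \max_{\{B = 0\}}(\Phi - I)$. It remains to show that $V' = V$ and that $V$ is attained.

Take an admissible control and put $p(t) = \pr(\tau > t)$. This function is continuous by Girsanov's theorem and Lemma \ref{lem:exit}(ii). Construct $Q$ by using $X$ as the first life and, after a death at time $s$, an independent copy of $(X_r)_{r \geq s}$ conditioned on $\tau > s$. A life born at $s$ survives until $t$ with probability $p(t)/p(s)$, and given survival its position has law $\mu_t$. Hence the jump times form a Poisson process with mean function $-\log p$, and $\mu^Q = \mu$. Moreover, $Q$ is a closed-loop law with feedback function $a$ and $\eta = \mu$. So $B(Q) = 0$ and $\Phi(Q) - I(Q) = J(a)$, which gives $V \leq V'$.

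Conversely, let $Q$ attain $V'$. By Proposition \ref{prop:closed}, we may take it to be a closed-loop law, with feedback function $a$. Write $\mu = \mu^Q$ and $F = F^Q$. Then $\mu_0 = m_0$, and $\eta_s = \mu_s$ for $\dd F$-almost every $s$. For $\dd F$-almost every $s$, compare a life born at $s$ with the remainder of the life in progress at the fixed time $s$. Both start from $\mu_s$ and solve the SDE with drift $b(t,\cdot,\mu_t) + a(t,\cdot)$ until they exit $D$. Along both, this drift is almost surely square integrable. By Girsanov's uniqueness theorem \cite[Chapter 7]{LS}, they have the same law.

Fix $t$ and let $\vartheta_s = Q(Y_t \in \cdot\,,\ \text{no jump in } (s,t])$. Decomposing according to the last jump up to time $s$ now gives
\[
\vartheta_s = \vartheta_0 + \int_0^s\vartheta_r\,\dd F_r, \qquad s \leq t.
\]
As $F$ is continuous, $\mu_t = \vartheta_t = e^{F_t}\vartheta_0$. So the first life survives until $t$ with probability $e^{-F_t}$, and its conditional law at time $t$ is $\mu_t$. It thus defines an admissible control with $J(a) = \Phi(Q) - I(Q) = V'$.
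\end{proof}

\appendix

\section{Exit Times of Brownian Motion} \label{app:exit}

We record the standard facts used above. Let $p_t(x,y)$ be the transition density of Brownian motion killed on leaving the bounded, connected, open set $D$.

\begin{lemma} \label{lem:exit}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}, noitemsep]
\item The function $p$ is continuous and positive on $(0,\infty) \times D \times D$, symmetric in $(x,y)$, and bounded by $t^{-d/2}$.
\item For $x \in D$, the law of $\zeta$ under $\bP_x$ has a density. On $[r,\infty)$, this density is bounded by a constant $C_r$ that does not depend on $x$.
\item The function $\psi(x) = \mathbf{E}_xe^{-\kappa\zeta}$ is smooth on $D$, solves $\frac12\Delta\psi = \kappa\psi$, and tends to one along almost every Brownian path as $t \uparrow \zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the equation in (iii) are classical. For (ii), let $\Delta_D$ be the Dirichlet Laplacian. For $t \geq r$,
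\[
\bP_x(\zeta > t) = \bigl\langle p_{r/2}(x,\cdot), e^{(t - r/2)\Delta_D/2}1\bigr\rangle_{L^2(D)}.
\]
By the spectral theorem, the derivative in $t$ is at most $2r^{-1}p_r(x,x)^{1/2}|D|^{1/2}$ in absolute value. For the last assertion in (iii), note that the martingale closed by $e^{-\kappa\zeta}$ in the Brownian filtration is continuous and equals $e^{-\kappa t}\psi(X_t)$ for $t < \zeta$.
\end{proof}

\begin{lemma} \label{lem:lipschitz}
Let $D$ be a bounded Lipschitz domain. There are $c_0, p, r_0 > 0$ such that, for all $m \in \cP(D)$, $L \geq 1$, and $0 < r \leq r_0/L$,
\[
\bP_m(\zeta > r) \geq \tfrac12 \quad \Longrightarrow \quad \bP_m(\zeta > Lr) \geq c_0L^{-p}.
\]
\end{lemma}

\begin{proof}
The points $x$ with $\bP_x(\zeta > r) \geq 1/4$ have $m$-measure at least $1/3$. Fix such a point and let $d_x = d(x,\partial D)$. Apply the uniform exterior cone condition in dyadic annuli around the nearest boundary point. It shows that Brownian motion travels a small distance $R$ before time $\zeta$ with probability at most $C(d_x/R)^\theta$, for some $\theta > 0$. Hence $\bP_x(\zeta > r) \leq C(d_x/R)^\theta + CR^2/r$. Taking $R$ to be a small multiple of $\sqrt r$ gives $d_x \geq c_1\sqrt r$.

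By the uniform interior cone condition, $D$ contains a chain of $O(1 + \log L)$ balls, the first centred at $x$, in which consecutive balls have comparable radii and overlap in a fixed proportion. The radii grow from order $\sqrt r$ to order $\sqrt{Lr}$. By scaling, Brownian motion passes from the middle of each ball to the middle of the next, without leaving $D$, with a probability bounded below by a constant. It then stays in the last ball for time $Lr$ with a probability that is also bounded below. Multiplying these bounds proves the lemma.
\end{proof}

\end{document}
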